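# One diffracted wave determines a cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the diffraction coefficient of a pointed cone, for one incident direction and on an arbitrarily small aperture, determines the whole cone, including the side hidden from the source. No convexity is needed, and sound-soft cones need no regularity. The aperture need only be separated from the cone by a plane through the tip. The theorem also covers sound-hard and perfectly conducting cones. For a compact sound-soft obstacle with an exposed conical tip, the singularity of the first echo determines the tangent cone. If the tip is smooth it determines the full Taylor series there, and hence the whole obstacle in the analytic case.

## 1. Introduction

### Setting

Let $n\ge3$, $S=S^{n-1}$ and $a=(n-2)/2$. Write $d$ for the distance and $\Delta\ge0$ for the Laplacian on $S$.

A *cross-section* is a compact set $N\subset S$ whose complement $M$ is connected. It defines the cone $C(N)=\{rz:r\ge0,\ z\in N\}$. We call $N$ *Lipschitz* if it is nonempty and $M$ is a Lipschitz domain. Such an $N$ is the closure of its interior.

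Let $L$ be the Dirichlet Laplacian on $M$ (a *soft* cone) or the Neumann Laplacian (a *hard* cone), and put $\nu=(L+a^2)^{1/2}$. For a source direction $\omega\in M$, the *diffraction coefficient* is
$$D=e^{-i\pi\nu}\delta_\omega\in\mathcal D'(M).$$
This is the formula of Cheeger–Taylor [3] and Smyshlyaev [4], used in [1]. For $n=3$, the plane wave $e^{-ik\omega\cdot y}$ produces the tip wave $2\pi D(x)e^{ikr}/(kr)$ in direction $x$. Moving the tip to $P$ multiplies $D(x)$ by $e^{-ik(x+\omega)\cdot P}$.

Put $T(x)=\min_{z\in N}\,(d(\omega,z)+d(z,x))$. The *reflection shadow* is
$$\{x:T(x)>\pi\}=\{x:(x+\omega)\cdot z<0\text{ for all }z\in N\}.\tag{1}$$

### Previous results

The basic inverse problem of the geometrical theory of diffraction is to recover $N$ from $D$. The best result I know is due to Bao, Chen, Lu and Xiong [1]. They treat smooth, strictly convex, soft cones in $\mathbb R^3$, observed from the reflection shadow. They recover the tip from arrival times or directions, and then the part of the cone visible from the source. They assert that the visible part is the most one can recover. In [2] they recover the visible corners of a plane polygon.

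Galkowski and Wunsch [6] study which cones over closed analytic manifolds fail to diffract. The Rellich-type theorems for unbounded regions in [7, 8] need decay on at least a half-space, so they do not apply to a small aperture.

For compact obstacles, the complete echo for all times determines the obstacle by Schiffer's argument [9]. The first singularities of the echoes in all directions determine the convex hull [10].

### New results

Throughout, $K$ is a nonempty compact geodesically convex subset of an open hemisphere.

**Theorem 1.** *Let $N_1,N_2\subset K$ be cross-sections. Let $\omega\notin N_1\cup N_2$ be arbitrary, and let $U\subset S\setminus K$ be nonempty and open.*

*(a) If both cones are soft and $D_1=D_2$ on $U$, then $N_1$ and $N_2$ differ by a set of capacity zero.*

*(b) If both cross-sections are Lipschitz, each cone is either soft or hard, and $D_1=D_2$ on $U$, then $N_1=N_2$ and the boundary conditions agree.*

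*(c) Let $n=3$, and let the cones be perfectly conducting with connected Lipschitz cross-sections. If their electromagnetic diffraction coefficients agree on $U$ for one incident polarization, then $N_1=N_2$.*

Thus the hidden side is recoverable. Part (a) includes screens, disconnected cross-sections and fractals. Sets of capacity zero do not affect $L$, so its conclusion is optimal. The theorem fails for cones in a closed half-space (§7).

In the setting of [1], no a priori set $K$ is needed. Indeed, suppose $x_0$ lies in both reflection shadows. By (1), the convex hull $K$ of $N_1\cup N_2$ lies in $\{z:(x_0+\omega)\cdot z<0\}$, so it contains neither $x_0$ nor $\omega$.

**Theorem 2.** *Consider two cones with Lipschitz cross-sections, each soft or hard.*

*(a) Let $K,U$ be as in Theorem 1, with $\omega\notin K$. If $e^{-ik(x+\omega)\cdot P_1}D_1=e^{-ik(x+\omega)\cdot P_2}D_2$ on $U$ for one $k>0$, then the tips, cross-sections and boundary conditions agree.*

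*(b) If $|D_1|=|D_2|$ on a nonempty open subset of both reflection shadows, then the cross-sections and boundary conditions agree.*

An explicit inversion formula is given in (7).

We next pass from exact cones to bounded obstacles. Let $\Sigma\subset\mathbb R^3$ be a compact soft obstacle with connected complement. The wave $e^{-ik\omega\cdot y}$ produces a scattered field asymptotic to $A(k,x)e^{ikr}/r$.

The *echo* $E(t,x)$, or scattering kernel, is the far field produced by the pulse $\delta(t+\omega\cdot y)$. By energy conservation and finite speed of propagation (see [9, 10]), it is tempered in $t$ and vanishes before the time $t_\Sigma(x)=-\max_{y\in\Sigma}(x+\omega)\cdot y$. It satisfies $A(i\kappa,x)=\int e^{-\kappa t}E(t,x)\,dt$ for $\kappa>0$.

Let $U\subset S$ be nonempty and open. We call $P\in\Sigma$ an *exposed tip for $U$*, with Lipschitz cross-section $N$, if:

* for some $c>0$, $(x+\omega)\cdot(y-P)\le-c|y-P|$ for all $x\in U$ and $y\in\Sigma$;
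* for large $\kappa$, the set $\kappa(\Sigma-P)$ contains any given compact subset of the interior of $C(N)$, and misses any given compact subset of the complement of $C(N)$.

The tip is *smooth* if $\partial N$ is smooth and, near $P$, the obstacle is bounded by the surface
$$\{P+r\exp_z(\rho(r,z)\mathbf n(z)):\ z\in\partial N,\ 0\le r<r_0\}.$$
Here $\mathbf n$ is the outer normal of $N$ in $S$, $\rho\in C^\infty([0,r_0)\times\partial N)$, and $\rho(0,\cdot)=0$.

**Theorem 3.** *(a) For an exposed tip and $x\in U$,*
$$\lim_{\kappa\to\infty}i\kappa\,e^{-\kappa(x+\omega)\cdot P}A(i\kappa,x)=2\pi D(x)\ne0 .$$

*(b) Let $\Sigma_1,\Sigma_2$ have exposed tips for $U$, and let $m\ge0$. Suppose that for each $x\in U$, the difference $E_1-E_2$ is of class $C^m$ in $t$ near the first arrival time $\min_j t_{\Sigma_j}(x)$. Then $P_1=P_2$ and $N_1=N_2$. If the tips are smooth, then also $\rho_1-\rho_2=O(r^{m+1})$.*

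*(c) Suppose the hypothesis of (b) holds for every $m$, each $\rho_j$ is real-analytic up to $r=0$, and each $\partial\Sigma_j\setminus\{P_j\}$ is a connected real-analytic surface. Then $\Sigma_1=\Sigma_2$.*

### Method

The method of [1] locates the singularities of $D$, which come from reflected rays. We instead prove a Rellich theorem for cones (Theorem 7), which recovers the whole wave field from $D|_U$. The coefficient $D$ need not be analytic or even smooth. We show that its analytic wave front set is one-sided outside $K$, which is enough for unique continuation.

Reflecting a half-wave in time is an idea from Masuda's proof of antilocality [11]. The symmetry of wave front sets under $\xi\mapsto-\xi$ was used for diffraction in [6]. Section 4 adapts Schiffer's argument.

## 2. Preliminaries

Let $h$ be a distribution supported at $\omega$. By interior elliptic regularity, $h=\nu^{2l}h'$ for some $l$ and some $h'\in L^2(M)$. So for each $\phi\in C_c^\infty(M)$ there is a complex measure $\mu_\phi$ on $[a,\infty)$, with all moments finite, such that
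$$\langle f(\nu)h,\phi\rangle=\int f\,d\mu_\phi$$
for bounded Borel $f$. The *half-wave* $e^{-it\nu}h$ solves $(\partial_t^2+\Delta+a^2)w=0$ on $\mathbb R\times M$.

Let $\nu_0$ be the operator for $N=\emptyset$. It equals $l+a$ on spherical harmonics of degree $l$. Hence $e^{-i\pi\nu_0}$ is $e^{-i\pi a}$ times the antipodal map.

**Lemma 4.** *Let $d_M\ge d$ be the path distance in $M$. Then*
$$\cos(t\nu)h=0\quad\text{on }\{|t|<d_M(\omega,x)\},\tag{2}$$
$$\cos(t\nu)h=\cos(t\nu_0)h\quad\text{on }\{|t|<T(x)\}.\tag{3}$$

*Proof.* Let $u=\cos(t\nu)\phi$ and $\psi=\min(R,d_M(\cdot,\operatorname{supp}\phi))$, with $R$ arbitrary. Multiplication by $e^{\lambda\psi}$ preserves the form domain. So for $\lambda>0$ the energy
$$H(t)=\int e^{\lambda\psi}\big(|u_t|^2+|\nabla u|^2+a^2|u|^2\big)$$
satisfies $|H'|\le\lambda H$. Since $H(0)$ is independent of $\lambda$, letting $\lambda\to\infty$ shows that $u=0$ where $\psi>|t|$. Duality gives (2).

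For (3), multiply the difference of the two sides by a cutoff that vanishes near $N$ and equals $1$ outside the $\varepsilon$-neighbourhood of $N$. The product solves the wave equation on $\mathbb R\times S$ with zero Cauchy data. By (2), its source is supported where $d(z,N)\le\varepsilon$ and $|t|\ge d(\omega,z)$. So it vanishes for $|t|<T(x)-2\varepsilon$. ∎

We use the following standard facts about the analytic wave front set $WF_A$. Facts W1–W3 are in [12, §§8.4–8.6], and W4 is in [13].

* **W1.** If the Fourier transform of $u\in\mathcal S'$ is supported in a closed cone, then the covectors of $WF_A(u)$ lie in that cone. For a solution of an analytic linear equation, $WF_A$ lies in the characteristic set.
* **W2.** If $WF_A(u)$ misses the conormal bundle of an analytic hypersurface, then $WF_A$ of the restriction of $u$ lies in the projection of $WF_A(u)$.
* **W3.** If $u$ vanishes on a small open ball whose boundary contains $x\in\operatorname{supp}u$, then both conormals to the ball at $x$ belong to $WF_A(u)$.
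* **W4.** For solutions of the wave equation with analytic coefficients, $WF_A$ is invariant under the bicharacteristic flow.

Let $w$ be a finite sum of half-waves, on their common domain, and let $(\tau,\xi)$ be dual to $(t,x)$. The time frequencies of $w$ are negative. Applying W1 after a cutoff in $x$ gives $WF_A(w)\subset\{\tau=-|\xi|\}$. Time reversal changes the sign of $\tau$. Therefore
$$w\text{ is real-analytic on every open set on which }w(t,x)=-w(-t,x).\tag{4}$$

## 3. A Rellich theorem for cones

In this section $N_1,\dots,N_J\subset K$ are cross-sections, each soft or hard, and $\omega$ lies in every $M_j$. The distributions $h_j$ are supported at $\omega$.

The set $S\setminus K$ is connected, because every meridian from a point $z\in K$ to $-z$ meets $K$ in an initial segment. Since $n\ge3$, the set $X=S\setminus(K\cup\{-\omega\})$ is also connected. Let $G$ be the component of $\bigcap_jM_j$ that contains $S\setminus K$.

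**Proposition 5 (unique continuation).** *Let $\alpha_j$ be real-analytic functions on $S$. If $F=\sum_j\alpha_je^{-i\pi\nu_j}h_j$ vanishes on a nonempty open subset of $X$, then it vanishes on $X$.*

*Proof.* Suppose $(x,\xi)\in WF_A(F)$ with $x\in X$ and $|\xi|=1$. By W2, $(\pi,x,-1,\xi)\in WF_A(w)$ for one of the half-waves $w=e^{-it\nu_j}h_j$. The backward bicharacteristic from this point projects to
$$(\pi-s,\gamma(s)),\qquad\gamma(s)=x\cos s-\xi\sin s.$$

Put $q=x+\omega$. The sinusoid
$$q\cdot\gamma(s)=\cos s+\cos d(\omega,\gamma(s))$$
is positive at $s=0$, because $x\ne-\omega$. It therefore has exactly one zero $s_0\in(0,\pi)$. For $s_0<s<\pi$ it is negative, which means $\pi-s<d(\omega,\gamma(s))$.

By (2) and (4), $w$ is analytic on $\{(t,z):z\notin K,\ |t|<d(\omega,z)\}$. If $\gamma([0,s_0])$ missed $K$, the bicharacteristic would enter this region while staying over $S\setminus K$. This contradicts W4. Hence $\gamma([0,s_0])$ meets $K$.

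Suppose that $(x,-\xi)\in WF_A(F)$ as well. The set $\{z:q\cdot z\ge0\}$ cuts the great circle $\gamma$ in a closed half-circle, and this half-circle then contains points of $K$ on both sides of $x$. These points are not antipodal, since $K$ lies in an open hemisphere. By convexity $x\in K$, which is false.

So $WF_A(F)$ contains no pair of opposite covectors over $X$. If the support of $F$ in the connected set $X$ were neither empty nor all of $X$, some small ball in its complement would touch it. This contradicts W3. ∎

**Lemma 6 (two reflections).** *Let $\mu$ be a finite complex measure on $[a,\infty)$, and let $w(t)=\int e^{-it\lambda}d\mu(\lambda)$. Suppose that $T_0,T_1>0$, that $T_0+T_1>\pi$, and that*
$$w(t)=-w(-t)\ \text{ for }|t|<T_0,\qquad w(t)=-w(2\pi-t)\ \text{ for }|t-\pi|<T_1.$$
*Then $\mu=0$.*

*Proof.* The function $w(-t)-w(2\pi-t)$ is holomorphic in the upper half-plane and continuous up to $\mathbb R$. It vanishes where the two intervals overlap, so it vanishes identically. Thus $w$ is $2\pi$-periodic. The even periodic function $w(t)+w(-t)$ now vanishes on $[0,\pi]$, hence everywhere. So the cosine transform of $\mu$ is zero. ∎

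**Theorem 7.** *Suppose $\sum_je^{-i\pi\nu_j}h_j$ vanishes on a nonempty open subset of $S\setminus K$. Then there is a distribution $g$, supported in $\{\omega\}$, such that*
$$\sum_jf(\nu_j)h_j=f(\nu_0)g\quad\text{on }G,\text{ for every bounded Borel }f.\tag{5}$$
*If $\omega\in G$, then $g=\sum_jh_j$.*

*Proof.* By Proposition 5, the restriction of $\sum_j e^{-i\pi\nu_j}h_j$ to $S\setminus K$ is supported in $\{-\omega\}$. We can therefore choose $g$, supported in $\{\omega\}$, so that
$$w(t)=\sum_je^{-it\nu_j}h_j-e^{-it\nu_0}g$$
satisfies $w(\pi)=0$ on $S\setminus K$. If $-\omega\in K$, every such $g$ works, and we take $g=\sum_j h_j$.

The solution $w(\pi+t)+w(\pi-t)$ has zero Cauchy data on $S\setminus K$. It therefore vanishes for $|t|<d(x,K)$. For the reflection at $t=0$ there are two cases.

* If $-\omega\notin K$, we use that $w(t)+w(-t)=0$ for $|t|<d(x,\omega)$, by (2). At $x_1=-\omega$ we have $d(x_1,\omega)+d(x_1,K)>\pi$.
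* If $-\omega\in K$, then $w(0)=0$, so $w(t)+w(-t)=0$ for $|t|<d(x,K)$. Since $K$ lies in an open hemisphere, some point $x_1$ has $2d(x_1,K)>\pi$.

In either case, Lemma 6 applies to $\langle w(t),\phi\rangle$ for all $\phi$ supported in a small ball $B$ about $x_1$. Thus (5) holds on $B$.

For $s>0$, the function $w(-is,x)$ solves the elliptic equation $(\partial_s^2-\Delta-a^2)w=0$. So it is analytic on $(0,\infty)\times G$. It vanishes on $(0,\infty)\times B$, hence everywhere. Uniqueness for the Laplace transform gives (5) on $G$. The last assertion is the case $f=1$. ∎

## 4. Proof of Theorem 1

### 4.1 Arbitrary soft cones

Apply Theorem 7 with $h_1=-h_2=\delta_\omega$. Let $\lambda_j$ be the first eigenvalue of $L_j$, with normalized eigenfunction $\varphi_j>0$. Then $\lambda_j=0$ exactly when $N_j$ has capacity zero, and in that case $L_j$ is the free Laplacian. Also $\lambda_j<n-1$, because $M_j$ contains a cap larger than a hemisphere.

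We may assume $\lambda_1>0$. The free Laplacian has no eigenvalue in $(0,n-1)$. Take $f$ in (5) to be the indicator function of $\{(\lambda_1+a^2)^{1/2}\}$. This gives
$$\varphi_1(\omega)\varphi_1=f(\nu_2)\delta_\omega\quad\text{on }G.$$
So $\lambda_1$ is an eigenvalue of $L_2$, and hence $0<\lambda_2\le\lambda_1$. By symmetry $\lambda_1=\lambda_2$. Therefore $\varphi_2$ is a positive multiple of $\varphi_1$ on $G$.

We use two facts from potential theory [14]. The irregular boundary points of an open set form a set of capacity zero. A relatively closed set of capacity zero does not disconnect a domain.

Let $Y=M_1\cap\partial G$, which lies in $\partial M_2$. At a point of $Y$ the function $\varphi_2$ does not tend to zero, so the point is irregular for $M_2$. Hence $Y$ has capacity zero and $M_1\setminus Y$ is connected. Since $G$ is open and closed in $M_1\setminus Y$, we get $M_1=G\cup Y$. Thus $N_2\setminus N_1=Y$. By symmetry this proves (a), and also (b) for two soft cones.

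### 4.2 The free term vanishes

For the rest of §4 the cross-sections are Lipschitz. We claim that if $h_1=-h_2=h\ne0$ in Theorem 7, then $g=0$.

This is clear if $\omega\in G$. Otherwise $\omega\in K$, so $-\omega\notin K$. Choose $s<\pi$ so that $\{x:d(\omega,x)\ge s\}$ misses $K$. For $x$ with $d(\omega,x)=s$, consider the shortest arc from $\omega$ to $x$.

* If the arc misses $N_j$, put $\epsilon_j(x)=1$. In this case $T_j(x)>s$.
* If the arc meets the interior of $N_j$, put $\epsilon_j(x)=0$. In this case $d_{M_j}(\omega,x)>s$.

By Lemma 4, in both cases $\cos(t\nu_j)h=\epsilon_j(x)\cos(t\nu_0)h$ near $(s,x)$. Each $N_j$ is the closure of its interior, so both $\epsilon_j$ are defined on a dense open set of such $x$. For these $x$, (5) shows that
$$\cos(t\nu_0)\big(g-(\epsilon_1(x)-\epsilon_2(x))h\big)=0\quad\text{near }(s,x).$$

A nonzero distribution supported at $\omega$ is singular in every codirection, because its Fourier transform is a nonzero polynomial. Its free wave is therefore singular at $(s,x)$. Hence $g=(\epsilon_1(x)-\epsilon_2(x))h$, and $\epsilon_1-\epsilon_2$ is constant. Each $\epsilon_j$ vanishes on a nonempty open set, so this constant is both $\le0$ and $\ge0$. Thus $g=0$.

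In particular, a soft cone and a hard cone cannot have the same data. With $h=\delta_\omega$ and $f=1_{\{a\}}$, equation (5) would give $0=1/|M_j|$ for the hard cone.

### 4.3 Hard cones

Let $u_j=\nu_j^{-2}\delta_\omega>0$. We know that $u_1=u_2$ on $G$.

We use the solvability of the $L^2$ Neumann problem on Lipschitz domains [15, 16], applied to $u_j-\nu_0^{-2}\delta_\omega$. It shows that near $\partial M_j$ the nontangential maximal function of $\nabla u_j$ is in $L^2$. It also shows that $\nabla u_j$ has nontangential limits almost everywhere, with zero normal component.

There are therefore Lipschitz cutoffs $0\le\theta_j^\varepsilon\le1$, compactly supported in $M_j$ and equal to $1$ on $M_j$ at distance $\ge C\varepsilon$ from $N_j$, such that
$$\int|\nabla u_j\cdot\nabla\theta_j^\varepsilon|\to0\qquad(\varepsilon\to0).$$
To construct them, work in a chart where $M_j=\{y''>\psi(y')\}$. Take $\beta((y''-\psi(y'))/\varepsilon)$, where $\beta$ rises from $0$ to $1$ on $[1,2]$. The limit follows by dominated convergence. Patching with a fixed partition of unity adds gradient terms that are bounded and supported in a shrinking strip.

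Test the equation $(\Delta+a^2)u_1=\delta_\omega$ against $\theta_1^\varepsilon$ and against $1_G\theta_1^\varepsilon\theta_2^\varepsilon$. The latter has compact support in $G$, where $\nabla u_1=\nabla u_2$. In the limit,
$$a^2\int_{M_1}u_1=1,\qquad a^2\int_Gu_1=1_G(\omega).$$
Since $u_1>0$, it follows that $\omega\in G$ and $|M_1\setminus G|=0$. So the interior of $N_2$ lies in $N_1$, and $N_2\subset N_1$. Symmetry completes the proof of (b).

### 4.4 Perfectly conducting cones

Let $p\ne0$, with $p\cdot\omega=0$, be the polarization. By Smyshlyaev's Debye-potential formula [5], the electromagnetic coefficient away from $-\omega$ is the tangent vector field
$$\mathcal E=c_1\nabla L_s^{-1}e^{-i\pi\nu_s}\partial_p\delta_\omega+c_2\,x\times\nabla L_h^{-1}e^{-i\pi\nu_h}\partial_{\omega\times p}\delta_\omega .$$
The subscripts denote the soft and hard operators, and $c_1,c_2$ are nonzero universal constants. The second term is divergence-free, so
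$$\operatorname{div}\mathcal E=-c_1e^{-i\pi\nu_s}h,\qquad h=\partial_p\delta_\omega .$$

From now on $\nu_1,\nu_2$ are the soft operators. Theorem 7 and §4.2 show that the functions $u_j=\nu_j^{-2}h$ agree on $G$. Taking real or imaginary parts, we may assume that $p$ is real.

Let $\chi$ be a cutoff equal to $1$ near $\omega$, supported in a small ball in $M_1\cap M_2$. Then $\tilde u_j=(1-\chi)u_j\in H_0^1(M_j)$, so
$$\min(\tilde u_1^\pm,\tilde u_2^\pm)\in H_0^1(M_1\cap M_2).$$
Restricting to the component $G$ gives $1_G\tilde u_1\in H_0^1(G)$.

Let $Q$ be whichever of $G$ and $M_1\setminus G$ does not contain $\omega$. Then $1_Qu_1$ belongs to $H_0^1(M_1)$ and vanishes near $\omega$. Testing the equation against it gives
$$\int_Q\big(|\nabla u_1|^2+a^2u_1^2\big)=0.$$

The function $u_1$ is analytic on the connected set $M_1\setminus\{\omega\}$. It is not identically zero there, since otherwise $h=(\Delta+a^2)u_1$ would have order at least two. Hence $|Q|=0$, so $Q=M_1\setminus G$. As in §4.3, $N_1=N_2$. ∎

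## 5. An inversion formula and the proof of Theorem 2

Let $x$ lie in the reflection shadow of any nonempty cross-section, and put
$$v(t,x)=(e^{-it\nu}-e^{-it\nu_0})\delta_\omega(x).$$
By (3) and (4), $v$ is analytic and odd in $t$ on $\{|t|<T(x)\}$. Also $v(\pi,x)=D(x)$, since $x\neq-\omega$. The cosine part of $v$ vanishes, so *$D$ is real-analytic and purely imaginary in the reflection shadow.*

The function $v$ is holomorphic for $\operatorname{Im}t<0$. By oddness it extends to the strip $|\operatorname{Re}t|<T(x)$, and it is $O(e^{-a|\operatorname{Im}t|})$ at infinity. Define
$$Z(s,x)=\tfrac12\big(v(\pi+is,x)+v(\pi-is,x)\big),$$
which is real-analytic in $s\in\mathbb R$. The wave equation and oddness give, respectively,
$$\begin{aligned}Z(s,x)&=\sum_{l\ge0}\frac{s^{2l}}{(2l)!}(\Delta+a^2)^lD(x)&&\text{for small }|s|,\\ Z(s,x)&=-i\big(\sin(\pi\nu)e^{-s\nu}-\sin(\pi\nu_0)e^{-s\nu_0}\big)\delta_\omega(x)&&\text{for }s>0.\end{aligned}\tag{6}$$
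Thus $Z$ is obtained from the data by continuing an explicit power series.

Apply Cauchy's formula on the strip $|\operatorname{Re}t'|\le\pi$, with kernel $\frac12\cot\frac{t'-t}2$. This gives $v(t,x)=\frac1{2\pi}\int_{\mathbb R}Z(s,x)\tan\frac{t-is}2\,ds$. Setting $t=-i\tau$ with $\tau>0$ yields
$$e^{-\tau\nu}\delta_\omega(x)=e^{-\tau\nu_0}\delta_\omega(x)-\frac{i\sinh\tau}{\pi}\int_0^\infty\frac{Z(s,x)\,ds}{\cosh\tau+\cosh s}.\tag{7}$$
This recovers the Poisson kernel of $M$ from $D$. Its leading term as $\tau\to\infty$ gives the first eigenfunction, which determines a soft cone as in §4.1.

**Proof of Theorem 2.** For a Lipschitz cross-section contained in $K$, the function $|S|\,1_{\{a\}}(\nu)\delta_\omega$ is a constant $\beta$. It is $0$ for a soft cone and $|S|/|M|\in(1,2)$ for a hard cone. For $\nu_0$ it is $1$.

(a) First, neither $D_j$ vanishes on a nonempty open subset of $S\setminus K$. Otherwise Theorem 7, with $J=1$, would give $\beta_j=1$.

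By Proposition 5, the assumed identity holds on all of $X$. Since $\omega\notin K$, there is a unit vector $e$ with $e\cdot z<0<e\cdot\omega$ for all $z\in K$. By (1), the point $2(e\cdot\omega)e-\omega$ lies in $X$ and in both reflection shadows.

Near this point both $D_j$ are analytic, purely imaginary and not identically zero. So $e^{ik(x+\omega)\cdot(P_1-P_2)}$ is real on an open subset of $S$. This forces $P_1=P_2$, and Theorem 1(b) applies.

(b) Choose $K\not\ni\omega$ as explained after Theorem 1. Both coefficients are analytic and purely imaginary, so $D_1=D_2$ or $D_1=-D_2$ on some open subset of $S\setminus K$. In the second case, Theorem 7 holds with $g=2\delta_\omega$ and gives $\beta_1+\beta_2=2$. This is impossible for $\beta_j\in\{0\}\cup(1,2)$. So Theorem 1(b) applies. ∎

## 6. Proof of Theorem 3

### 6.1 The leading term

Translate so that $P=0$. The closed convex cone
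$$\Gamma=\{z:(x+\omega)\cdot z\le-c|z|\text{ for all }x\in U\}$$
contains $C(N)$ and every $\kappa\Sigma$. It contains neither $\omega$ nor any point of $U$. By (1), $U$ lies in the reflection shadow of $N$.

Let $\Phi(y)=e^{-|y|}/(4\pi|y|)$. Since $-|y-z|\le x\cdot(z-y)$,
$$\Phi(y-z)\,e^{\omega\cdot z}\le e^{-x\cdot y}\,\frac{e^{-c|z|}}{4\pi|y-z|}\qquad(x\in U,\ z\in\Gamma).\tag{8}$$

Let $u_\kappa$ be the total field of the obstacle $\kappa\Sigma$ at $k=i$, extended by zero. The maximum principle gives $0\le u_\kappa\le e^{\omega\cdot y}$. Hence $\sigma_\kappa=(\nabla^2-1)u_\kappa$ is a positive measure on $\kappa\Sigma$, and $u_\kappa=e^{\omega\cdot y}-\Phi*\sigma_\kappa$. By scaling,
$$\int e^{x\cdot z}\,d\sigma_\kappa(z)=-4\pi\kappa A(i\kappa,x).\tag{9}$$

*Passing to the limit.* Because $\Phi*\sigma_\kappa\le e^{\omega\cdot y}$, the measures $e^{-\omega\cdot z}\sigma_\kappa$ have uniformly bounded mass on unit balls. Every sequence $\kappa\to\infty$ thus has a subsequence along which $\sigma_\kappa$ converges vaguely to a measure $\sigma$ on $C(N)$.

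The definition of $\Gamma$ and (8) control the tails. So the left side of (9) converges to $\int e^{x\cdot z}d\sigma$, and $u_\kappa\to u=e^{\omega\cdot y}-\Phi*\sigma$. The convergence is locally uniform off $C(N)$. By Caccioppoli's inequality it is also weak in $H^1_{\rm loc}$. We have $0\le u\le e^{\omega\cdot y}$, and $u=0$ almost everywhere on $C(N)$. In particular $\sigma\ne0$.

*Identifying the limit.* Since $M$ is Lipschitz, $u(r\,\cdot)\in H^1_0(M)$ for almost every $r$. Expand it in Dirichlet eigenfunctions. Each coefficient solves the modified spherical Bessel equation and is bounded near $r=0$. So it is a multiple of $r^{-1/2}I_{\lambda}(r)$, where $\lambda$ is the corresponding eigenvalue of $\nu$.

As $r\to\infty$, we have $re^{-r}e^{r\omega\cdot\theta}\to2\pi\delta_\omega(\theta)$. The same holds for $re^{-r}u(r\theta)$. Away from $\omega$ this follows from $0\le u\le e^{\omega\cdot y}$. Near $\omega$ it follows from (8), since $-x\cdot\omega<1$. As $I_\lambda(r)\sim e^r/\sqrt{2\pi r}$, this fixes all the coefficients:
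$$u(r\,\cdot)=(2\pi)^{3/2}r^{-1/2}I_\nu(r)\delta_\omega .$$
In particular the limit does not depend on the subsequence. By the strong maximum principle, $u>0$ off $C(N)$. The same formula with $\nu_0$ represents $e^{\omega\cdot y}$.

*The far field.* Insert Schläfli's formula
$$I_\lambda(r)=\frac1\pi\int_0^\pi e^{r\cos t}\cos(t\lambda)\,dt-\frac1\pi\int_0^\infty e^{-r\cosh s}\sin(\pi\lambda)e^{-s\lambda}\,ds$$
into both representations and subtract. On $U$ the first integrals cancel, by (3). By (6) and Laplace's method,
$$\Phi*\sigma(rx)=\frac{i(2\pi)^{3/2}}{\pi\sqrt r}\int_0^\infty e^{-r\cosh s}Z(s,x)\,ds=\frac{e^{-r}}r\big(2\pi iD(x)+o(1)\big).$$
On the other hand, (8) and dominated convergence give $\Phi*\sigma(rx)/\Phi(rx)\to\int e^{x\cdot z}d\sigma$. Hence
$$8\pi^2iD(x)=\int e^{x\cdot z}d\sigma>0.$$
Together with (9), this proves (a).

### 6.2 The tip and the tangent cone

Let $t_0(x)=\min_jt_{\Sigma_j}(x)$. The difference $E_1-E_2$ vanishes for $t<t_0$ and is $C^m$ near $t_0$. So it is $o((t-t_0)^m)$ there, and
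$$(A_1-A_2)(i\kappa,x)=o\big(\kappa^{-m-1}e^{-\kappa t_0(x)}\big),\qquad x\in U.\tag{10}$$

If $P_1\ne P_2$, choose $x\in U$ with $(x+\omega)\cdot P_1\ne(x+\omega)\cdot P_2$. By (a), the earlier echo then violates (10). So $P_1=P_2$, and (a) gives $D_1=D_2$ on $U$. Use the same constant $c$ for both obstacles. Theorem 1 with $K=\Gamma\cap S$ gives $N_1=N_2=:N$.

### 6.3 The Taylor series

Let the tips be smooth, with $P=0$ and $m\ge1$. By induction on $m$, we may assume
$$\rho_1-\rho_2=r^m\eta(z)+O(r^{m+1}).$$
We must show that $\eta=0$. Put
$$v_\kappa=\kappa^m(u_{2,\kappa}-u_{1,\kappa})=\kappa^m\,\Phi*(\sigma_{1,\kappa}-\sigma_{2,\kappa}).$$

*Step 1: a uniform bound.* For $y\in\kappa\Sigma_1\cup\kappa\Sigma_2$, $y\neq0$, let $\ell=\min(1,|y|)$ and $\delta=\kappa^{-m}|y|^{m+1}$. We claim that
$$|u_{2,\kappa}-u_{1,\kappa}|(y)\le C(\delta/\ell)\,e^{\omega\cdot y}.$$
Fix a small $\varepsilon>0$. If $\delta\ge\varepsilon\ell$, the claim follows from $0\le u_{j,\kappa}\le e^{\omega\cdot y}$.

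Otherwise $|y|/\kappa<\varepsilon^{1/m}$. Then both boundaries near $y$ are described by the $\rho_j$, and they are uniformly smooth at scale $\ell$. If $y$ lies in both obstacles, both fields vanish there. If it lies in only one, it is within $C\delta$ of the other, and the boundary gradient estimate at scale $\ell$ gives the claim.

Thus $|v_\kappa|\le C(1+|y|)^{m+1}e^{\omega\cdot y}$ on $\kappa\Sigma_1\cup\kappa\Sigma_2$. Define
$$W=\Phi*\big(1_\Gamma(z)(1+|z|)^{m+1}e^{\omega\cdot z}\big).$$
By (8), $W\le Ce^{-x\cdot y}$ uniformly for $x\in U$. Also $W$ is a positive supersolution of $1-\nabla^2$. Since $y+\Gamma\subset\Gamma$ for $y\in\Gamma$, and $\Gamma$ has interior, $W\ge c'(1+|y|)^{m+1}e^{\omega\cdot y}$ on $\Gamma$.

Off the two obstacles, $v_\kappa$ solves $(1-\nabla^2)v_\kappa=0$ and decays at infinity. The maximum principle gives
$$|v_\kappa(y)|\le CW(y)\le C'e^{-x\cdot y}\qquad(y\in\mathbb R^3,\ x\in U).\tag{11}$$
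Along a subsequence, $v_\kappa$ therefore converges locally uniformly off $C(N)$ to a solution $v$.

*Step 2: the limit is zero.* Fix $x_0\in U$, and take coordinates $y=(y',y_3)$ with third axis along $x_0+\omega$. Then $\Gamma\subset\{y_3\le0\}$, and $x_3>0$ for $x$ near $x_0$. For $\tau>0$ and $z\in\Gamma$ we have the elementary identity
$$\int_{y_3=\tau}e^{x\cdot y}\Phi(y-z)\,dy'=\frac{e^{x\cdot z}}{2x_3}.$$
By (9) and (10),
$$2x_3\int_{y_3=\tau}e^{x\cdot y}v_\kappa\,dy'=-4\pi\kappa^{m+1}(A_1-A_2)(i\kappa,x)\longrightarrow0 .$$

Choosing $x'=x_0'+\varepsilon y'/|y'|$ in (11) gives $|v_\kappa(y',\tau)|\le Ce^{-x_0'\cdot y'-\varepsilon|y'|}$. So the transform $\int e^{\zeta\cdot y'}v(y',\tau)\,dy'$ is holomorphic in the tube $|\operatorname{Re}\zeta-x_0'|<\varepsilon$. By dominated convergence it vanishes for real $\zeta$ near $x_0'$, hence on the whole tube.

By Fourier uniqueness, $v=0$ for $y_3>0$. By analyticity, $v=0$ on the connected set $\mathbb R^3\setminus C(N)$.

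*Step 3: the boundary values.* Suppose $\eta(z_0)\ne0$ for some $z_0\in\partial N$. By symmetry we may assume $\eta(z_0)>0$. Let $B\subset\mathbb R^3$ be a small ball about $z_0$.

In $B$, both surfaces $\partial(\kappa\Sigma_j)$ converge smoothly to $\partial C(N)$. For large $\kappa$ we have $\kappa\Sigma_2\cap B\subset\kappa\Sigma_1$, and the points of $\partial(\kappa\Sigma_1)\cap B$ are at distance at least $c_1\kappa^{-m}$ from $\kappa\Sigma_2$.

Since $u_{2,\kappa}\to u>0$ off $C(N)$, Hopf's barrier gives $u_{2,\kappa}\ge c_2\operatorname{dist}(\cdot,\kappa\Sigma_2)$ in $B$, uniformly in $\kappa$. Hence $v_\kappa\ge c_1c_2>0$ on $\partial(\kappa\Sigma_1)\cap B$.

The $v_\kappa$ are uniformly bounded solutions in $B\setminus\kappa\Sigma_1$, and this domain satisfies a uniform exterior sphere condition. The usual barrier gives $v_\kappa\ge c_1c_2/2$ on $B'\setminus\kappa\Sigma_1$, for a smaller ball $B'$ about $z_0$ that is independent of $\kappa$. This contradicts Step 2. So $\eta=0$, which proves (b).

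Under the hypotheses of (c), it follows that $\rho_1=\rho_2$ near $r=0$. The sets $\partial\Sigma_j\setminus\{P\}$ are connected analytic surfaces, closed in $\mathbb R^3\setminus\{P\}$, and they share an open piece. So they coincide. The complement of $\Sigma_j$ is the unbounded component of $\mathbb R^3\setminus\partial\Sigma_j$. Hence $\Sigma_1=\Sigma_2$. ∎

## 7. Sharpness and scope

The open hemisphere in Theorem 1 cannot be replaced by a closed one. Consider a soft wedge in $\mathbb R^3$ with edge $\mathbb Re$ and exterior angle $\alpha\in[\pi,2\pi]$. In polar coordinates about $e$, the eigenfunctions of $M$ are
$$\sin(\mu\varphi)\,\sin^\mu\!\theta\;C_l^{\mu+1/2}(\cos\theta),\qquad\mu\in\tfrac\pi\alpha\{1,2,\dots\},\quad l\ge0,$$
with $\nu=\mu+l+\frac12$.

By the Gegenbauer recurrence, multiplication by $x\cdot e=\cos\theta$ changes $l$ by $\pm1$. It therefore anticommutes with $e^{-i\pi\nu}$, and $\big((x+\omega)\cdot e\big)D=0$. So all wedges with this edge have $D=0$ off a single circle, although infinitely many of them lie in a common closed half-space.

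We have not treated receivers inside the convex hull of a nonconvex cone, and we prove no stability estimates.
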